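# The Price of a Missing Clique: The Lower Tail of the Clique Number of a Dense Random Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that $G(n,p)$ has no clique of size slightly below its usual clique number is $\exp(-n^{2-o(1)})$. Janson's inequality gives the exponent $\Omega(n^2/\log^4n)$, which was known to be correct up to logarithmic factors. We determine the exponent asymptotically for every fixed $p$ and every clique size within $o(\sqrt{\log n})$ of the usual value. In particular, if the expected number of cliques is $n^{\gamma}$ with $\gamma>2$ fixed, the exponent is
$$(1+o(1))\,\frac{p\ln^4(1/p)}{16(1-p)}\,(\gamma-2)^2\,\frac{n^2}{\ln^2n}.$$

We view the conditioned graph as the output of an adversary who lowers each edge probability after seeing the earlier edges. Adapting the support-direction comparison of Bei and Wu, we show that this knowledge gives no first-order advantage. As applications, we obtain the order of the exponent for all logarithmic clique sizes and the edge density of the conditioned graph.

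## 1 Introduction

Bollobás's determination of the chromatic number of a random graph [Bo] rests on a lower-tail estimate: a clique of nearly maximum size is extremely unlikely to be missing. Let $k_0$ be the least size for which the expected number of cliques in $G(n,1/2)$ is below one, and let $k=k_0-4$. A martingale argument bounds the probability of having no $k$-clique by $\exp(-\Omega(n^2/\ln^8n))$. Janson's inequality improves this to $\exp(-\Omega(n^2/\ln^4n))$; see [AS, Sections 7.3 and 10.3]. Krivelevich, Sudakov, Vu, and Wormald [KSVW] studied this probability over a wide range of densities and showed that the exponent is tight up to logarithmic factors. To our knowledge, the correct power of the logarithm has remained open.

A short calculation suggests the answer. If $\mu$ cliques are expected and they behave independently, they are all absent with probability about $e^{-\mu}$. The graph can also have slightly too few edges. Multiplying the density $p$ by $e^{-\tau/\binom k2}$ reduces the expectation to $\mu e^{-\tau}$, and it has probability about $e^{-s\tau^2/2}$, where $s\asymp n^2/k^4$. Combining the two effects predicts the exponent
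$$\min_{\tau\ge0}\ \bigl(s\tau^2/2+\mu e^{-\tau}\bigr).\tag{1}$$
We prove that this prediction is correct. The task is to exclude cheaper ways of avoiding cliques, in which the missing edges are tailored to the rest of the graph.

### 1.1 The Model: Cliques of Nearly Maximum Size

Let $p\in(0,1)$ be fixed or, more generally, converge to a limit in $(0,1)$. Put
$$b=1/p,\qquad N=\binom n2,\qquad m=\binom k2,\qquad \mu_j=\binom njp^{\binom j2},\qquad \mu=\mu_k,$$
and let $k_0=\min\{j:\mu_j<1\}\sim2\log_bn$. Let $X$ count the $k$-cliques of $G(n,p)$. We study
$$h:=-\ln\mathbb P(X=0).$$
Define $s$ and $\lambda>0$ by
$$s=\frac{pN}{(1-p)m^2},\qquad \lambda e^\lambda=\frac\mu s.$$
The minimum in (1) is attained at $\tau=\lambda$ and equals $s(\lambda+\lambda^2/2)$.

### 1.2 Results: The Lower Tail

**Theorem 1 (Lower tail).** *If $k\sim2\log_bn$ and $\lambda=o(k^{3/2})$, then*
$$h=(1+o(1))\,s\left(\lambda+\frac{\lambda^2}2\right).$$
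*The hypotheses hold whenever $|k-k_0|=o(\sqrt{\ln n})$.*

For $\lambda\to0$ this is the classical Poisson estimate $h\sim\mu$. The other cases are new. Janson's inequality certifies only an exponent of order $s$ once $\mu\ge s$, so for large $\lambda$ we gain a factor of order $\lambda^2$.

### 1.3 Applications

The table compares our estimates of $h$ with those given by the Janson and Harris inequalities.

| Range | Previous bounds | This work |
|---|---|---|
| $\mu\asymp n^2/\ln^4n$ | $\Theta(n^2/\ln^4n)$ | exact constant |
| $k=k_0-d$, fixed $d\ge4$ | $\Omega(n^2/\ln^4n)$ | $\Theta(n^2/\ln^2n)$, exact constant |
| $k=k_0-d$, $1\ll d\ll\sqrt{\ln n}$ | $\Omega(n^2/\ln^4n)$ | $\Theta(d^2n^2/\ln^2n)$, exact constant |

**The classical case.** For $k\le k_0-4$, the formula takes a Gaussian form.

**Corollary 2.** *If $4\le k_0-k=o(\sqrt{\ln n})$ and $\gamma=\ln\mu/\ln n$, then*
$$h=(1+o(1))\,\frac{p\ln^4b}{16(1-p)}\,(\gamma-2)^2\,\frac{n^2}{\ln^2n}.$$

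**All logarithmic sizes.** The next statement also shows that the formula of Theorem 1 fails once $k_0-k\gg\sqrt{\ln n}$.

**Corollary 3.** *Fix $c>0$. Uniformly for $c\ln n\le k\le k_0-4$,*
$$h=\Theta\left(n^2\min\left\{\frac{(k_0-k)^2}{\ln^2n},\ \frac1{\ln n}\right\}\right).$$

**The conditioned graph.** The density shift behind (1) does occur.

**Corollary 4.** *Assume the hypotheses of Theorem 1 and $\lambda\to\infty$. Conditioned on $X=0$, with probability tending to one the graph has $pN-(1+o(1))pN\lambda/m$ edges.*

### 1.4 Technical Overview

Expose the conditioned graph one pair at a time. An adversary chooses each edge probability $q_e\le p$ from the past and pays the relative entropy of that choice. The expected total payment is $h$.

**Second moments alone are too lossy.** Suppose we counted only the transversal cliques of a fixed balanced $k$-partition. Emptying one pair of parts would destroy them all at cost $O(n^2/k^2)$, however many were expected. Our adversary can afford that many pairs. We must show that the exposed edges never reveal a similar bottleneck.

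**Step 1: weights that follow the adversary.** We give each $k$-set the weight $\prod G_e/q_e$, and discard it when the adversary has spent too much on it. These weights obey essentially the usual second-moment bounds, although $q_e$ is adaptive.

**Step 2: a support direction.** Bei and Wu [BW] bound the advantage of optimizing with hindsight by writing a difference of objective values as $\langle v,y-z\rangle$. They choose $z$ by maximizing an auxiliary function, which makes $z$ a support point of a convex reference body in the direction $v$. We apply this idea with $y$ the adversary's realized strategy and $z$ a strategy of the same cost. The value of $z$ is computed *obliviously*, on a uniformly random $k$-set.

**Step 3: a short description.** Vertices that have not yet been exposed are interchangeable. We can therefore compute $z$ from $n^{3/2+o(1)}$ bits. So little information about the future hardly disturbs our martingales.

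**Step 4: the oblivious problem.** A deletion argument bounds the value of every oblivious strategy. This settles the case $\lambda\to\infty$. For bounded $\lambda$, we combine Step 1 with Janson's inequality on the last few vertices.

### 1.5 Related Work

**Clique packings.** Bollobás's argument uses edge-disjoint cliques. Alon and Spencer conjectured that $\Omega(n^2/k^2)$ of them exist. Acan and Kahn [AK] disproved this, and Griffiths and Mattos [GM] showed that the order is $n^2/k^3$. We do not use packings.

**Lower tails.** Mean-field estimates based on the complexity of gradients appear in [CD, El, Au]. Kozma and Samotij [KS] treat fixed subgraphs through relative entropy. Jenssen, Perkins, Potukuchi, and Simkin [JPPS] obtain a formula involving the Lambert function for triangles in part of their critical window. For growing cliques, the container theorem of Balogh and Samotij [BS] reaches sizes of order $\log n/\log\log n$.

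**Borrowed tools.** Sequential accounting of entropy follows Marton [Ma]. Lemma 3.2 is a martingale form of the information bounds on selection bias of Russo and Zou [RZ]. The sampling in Lemma 3.1 is Maurey's empirical method. Deleting vertices to avoid bad pairs, as in Lemma 4.1, was used by Alon and Sudakov [ASu].

**Organization.** Section 2 sets up the weights. Section 3 proves the comparison. Sections 4 and 5 bound $h$ from below, and Section 6 proves the corollaries. Appendix A gives the matching lower bounds on the probability.

## 2 Preliminaries

We assume the hypotheses of Theorem 1 and take $n$ large. Fix $\varepsilon\in(0,1/2)$. Constants $C,C_0,C_1$ depend only on $\varepsilon$ and the limit of $p$. The letters $K,K'$ denote $k$-subsets of $[n]$, and $e,f$ denote pairs.

Let $\nu$ be the law of $G(n,p)$ conditioned on $X=0$. **The symbol $\mathbb E$ refers to $\nu$**, while $\mathbb P$ and $\mathbb E_p$ refer to $G(n,p)$.

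**Correlation inequalities.** We use two standard results [AS]. Harris's inequality says that two increasing functions of independent bits are nonnegatively correlated. It gives $\mathbb P(X=0)\ge(1-p^m)^{\binom nk}$, and so
$$h\le(1+o(1))\mu.\tag{2}$$
Janson's inequality concerns events $B_i$, each requiring a given set of independent bits to equal one. The probability that none occurs is at most $\exp(-\sum_i\Pr(B_i)+\Delta)$. Here $\Delta$ sums $\Pr(B_i\cap B_j)$ over $i\ne j$ whose sets intersect.

**Overlaps.** For independent uniform $K,K'$, put $g_j=b^{\binom j2}\Pr(|K\cap K'|=j)$.

**Lemma 2.1.** *We have $g_2=O(1/s)$ and $g_k=1/\mu$. For $0\le\eta\le(\ln b)/20$,*
$$\sum_{3\le j\le3k/4}g_je^{\eta\binom j2}\le n^{-3+o(1)},\qquad \sum_{3k/4<j<k}g_j=o(1/\mu).$$

*Proof.* A union bound gives $g_j\le\binom kj^2/\mu_j$, with equality at $j=k$. This proves the first two claims. It also gives
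$$g_je^{\eta\binom j2}\le\bigl(k^3n^{-1}(be^\eta)^{j/2}\bigr)^j.$$
Since $b^{k/2}=n^{1+o(1)}$, the base is at most $n^{-1/5}$ for $j\le3k/4$. It is $n^{-1+o(1)}$ for $j<15$. This bounds the first sum.

For $j>3k/4$ we have $\mu_j/\mu_{j+1}=(j+1)b^j/(n-j)\ge n^{1/2-o(1)}$. Hence $g_{k-i}\le(k^2n^{-1/2+o(1)})^i/\mu$ in the second sum. ∎

**Exposure.** Order the pairs by their larger endpoint, breaking ties by the smaller one. Let $G_e$ indicate that $e$ is an edge. A quantity indexed by $e$ is *predictable* if it is determined by $(G_f)_{f<e}$. Put
$$q_e=\mathbb E[G_e\mid (G_f)_{f<e}],\qquad c_e=\mathrm{KL}(q_e\Vert p),$$
where $\mathrm{KL}$ denotes relative entropy, here between Bernoulli laws. Given all other pairs, $e$ is present with probability $0$ or $p$, so $q_e\le p$. The chain rule gives $\mathbb E\sum_ec_e=h$.

Taylor expansion shows that, as $w\to0$,
$$\mathrm{KL}(pe^{-w}\Vert p)=(1+O(w))\frac{sm^2}{2N}w^2.\tag{3}$$
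Choose a small constant $0<\eta\le\min\{1,(\ln b)/20\}$. Call $e$ *heavy* if $q_e<pe^{-\eta}$, and let $\beta_e$ indicate this. Put $w_e=0$ if $e$ is heavy and $w_e=\ln(p/q_e)$ otherwise. By (3), we can choose $\eta$ and $C_0$ so that
$$w_e^2\le(1+\varepsilon)\frac{2N}{sm^2}c_e,\qquad \beta_e\le C_0c_e.\tag{4}$$

**Weights.** Let $A>0$ be a parameter, called the cap. A set $K$ *dies* at its first pair $e$ that is heavy or satisfies $\sum_{f\subset K,\,f\le e}w_f>A$. Death is predictable. The weight of $K$ just before $f$ is
$$V_f(K)=\binom nk^{-1}\prod_{e\subset K,\ e<f}\frac{G_e}{q_e}$$
if $K$ has not died before $f$, and zero otherwise. Freezing the weight at death, instead of setting it to zero, gives a martingale. Consequently,
$$\mathbb E\sum_KV_f(K)\le1,\qquad \mathbb E\sum_{K,f}V_f(K)\,\mathbf 1[K\text{ dies at }f]\le1.\tag{5}$$
Define the loads
$$L_f=\sum_{K\supset f}V_f(K),\qquad L_{e,f}=\sum_{K\supset e\cup f}V_f(K)\quad(f<e).$$
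Finally, let $n'=n-\lceil n/\sqrt k\rceil$, and let $E'$ be the set of pairs inside $[n']$.

**Lemma 2.2 (Second moments).** *We have*
$$\mathbb E\sum_fL_f^2\le C\Bigl(\frac1s+\frac{e^A}\mu\Bigr),\qquad \mathbb E\sum_{f<e}L_{e,f}^2\le n^{-3+o(1)}+C\frac{e^A}\mu.$$
*If the second sum is restricted to $f\in E'$, its last term can be replaced by $o(e^A/\mu)$.*

*Proof.* Let $|K\cap K'|=j$. The process
$$V_f(K)V_f(K')\prod_{e\subset K\cap K',\ e<f}q_e$$
is a supermartingale, since each step multiplies it by a predictable choice among $0$, $1$, and $G_e/q_e$.

Suppose $f$ is a shared pair followed by exactly $r$ shared pairs. When both weights are positive, the product of the $q_e$ is at least $p^{\binom j2-r-1}e^{-\min\{A,\eta\binom j2\}}$. Therefore
$$\mathbb E\,V_f(K)V_f(K')\le\binom nk^{-2}b^{\binom j2}\,p^{r+1}\,e^{\min\{A,\eta\binom j2\}}.$$
Now sum over $K,K',f$. In the second estimate there are $r$ choices of $e$, so only $j\ge3$ contributes. Since $\sum_r(r+1)p^{r+1}\le C$, Lemma 2.1 gives both bounds.

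For the last assertion, only $K=K'$ needs attention. A fraction at most $e^{-\sqrt k}$ of the sets lie inside $[n']$. For every other set, $f\in E'$ forces $r\ge k-1$. ∎

## 3 Adaptive and Oblivious Strategies

In this section and the next, $\lambda\to\infty$. We assume, for a contradiction, that
$$h\le(1-\varepsilon)^7s\lambda^2/2.\tag{6}$$
Let $\delta\le\min\{\varepsilon/4,(\ln b)/10\}$ be a sufficiently small positive constant. Put
$$A=(1-\varepsilon)\lambda,\qquad t=\delta\min\{\lambda,k\}.$$
Then $t\to\infty$ and $e^A/\mu\le e^{-\varepsilon\lambda}/s$.

### 3.1 Strategies and Their Values

The adversary's realized strategy is the predictable vector
$$y_e=\beta_e+(t/A)w_e\in[0,1].$$
Write $y_u=(y_{au})_{a<u}$, and let $\kappa_u=\lceil\sum_{a<u}c_{au}\rceil$. By (4), $y_u$ belongs to the compact convex set
$$Z_u=\Bigl\{x+x':\ x,x'\in\mathbb R_{\ge0}^{u-1},\ \ \|x\|_2^2\le(1+\varepsilon)\frac{2Nt^2}{sm^2A^2}\kappa_u,\ \ \|x'\|_1\le C_0\kappa_u\Bigr\}.$$
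Our reference body is $Z=\prod_uZ_u$.

Split $[n]$ into $B=k^3$ consecutive intervals $I_1,\dots,I_B$ whose sizes differ by at most one. *Stage $i$* exposes the pairs whose larger endpoint lies in $I_i$. A set is *scattered* if it meets each interval at most once. For scattered $K$, define the discounted weight
$$U_f(K)=V_f(K)\prod_{e\subset K,\ e<f}(1-y_e),$$
and give all other sets weight zero. Let $U^i$ denote these weights after stage $i$. Initially $U^0(K)=\binom nk^{-1}$ for scattered $K$. At the end $U^B=0$, because $G$ has no $k$-clique.

We next define the oblivious value of a nonnegative vector $z$ indexed by pairs. For $r\ge0$ let
$$\alpha(r)=\min\{1,\max\{0,2-2r\}\},\qquad \psi(r)=\alpha(r)(1-r)\in[0,1].$$
Thus $\psi(r)=1-r$ for $r\le1/2$. For $u\in K$, write $z(K,u)=\sum_{a\in K,\,a<u}z_{au}$. Put
$$\varphi_i(K)=\prod_{u\in K\cap(I_{i+1}\cup\dots\cup I_B)}\psi\bigl(z(K,u)\bigr),\qquad F(z)=\sum_KU^0(K)\varphi_0(K).$$
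The function $F$ does not depend on $G$.

### 3.2 A Comparison Principle

For scattered $K$, let $\theta_i(K)=\varphi_i(K)\alpha(z(K,u))$ if $K\cap I_i=\{u\}$, and let $\theta_i(K)=\varphi_i(K)$ if $K\cap I_i=\emptyset$. The comparison direction is
$$v_e=\sum_{K\supset e}U^{i-1}(K)\,\theta_i(K)\qquad(e\text{ in stage }i).$$
It combines the actual past with the future prescribed by $z$. Since $v$ depends on $z$, we find an approximate support point by maximizing an auxiliary function.

**Lemma 3.1 (Comparison).** *One can assign to every outcome $G$ a point $z\in Z$ such that $z$ takes at most $\exp(n^{3/2+o(1)})$ values and*
$$\mathbb E\langle v,y-z\rangle\le n^{-1/4+o(1)}.$$

*Proof.* Fix $G$. We choose $(z_u)_{u\in I_i}$ for $i=B,B-1,\dots,1$. When we reach $i$, the function $\varphi_i$ is already defined.

Let $S$ range over the scattered $(k-1)$-sets disjoint from $I_i$. No pair meeting $I_i$ is exposed before stage $i$. Hence $U^{i-1}(S\cup\{u\})$ is the same for all $u\in I_i$. Write it as $\sigma\pi(S)$, where $\pi$ is a probability distribution and
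$$0\le\sigma|I_i|\le\sum_KU^{i-1}(K).$$

*Sampling.* For $u\in I_i$ and $x\in\mathbb R_{\ge0}^{u-1}$, put $x(S)=\sum_{a\in S,\,a<u}x_a$ and
$$\Gamma_{u,x}(S)=\varphi_i(S\cup\{u\})\,\alpha(x(S))\,\bigl(y_u(S)-x(S)\bigr).$$
We have $|\Gamma_{u,x}|\le k$. This function is unchanged when the coordinates of $x$ are truncated at $1$, and it is $O(k^2)$-Lipschitz in $x$ for the maximum norm.

Apply Hoeffding's inequality and a union bound over $u$ and the grid $\{0,1/n,\dots,1\}^{u-1}$. We obtain a list of $\lceil n^{3/2}\rceil$ sets whose empirical distribution $\hat\pi$ satisfies
$$\Bigl|\sum_S(\pi(S)-\hat\pi(S))\Gamma_{u,x}(S)\Bigr|\le n^{-1/4+o(1)}\qquad\text{for all }u,x.$$

*The support point.* Let $z_u$ be the lexicographically first maximizer over $Z_u$ of the differentiable function
$$\Phi_u(x)=\sum_S\hat\pi(S)\,\varphi_i(S\cup\{u\})\int_0^{x(S)}\alpha(r)\,dr.$$
Since $Z_u$ is convex and contains $y_u$,
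$$0\ge\langle\nabla\Phi_u(z_u),y_u-z_u\rangle=\sum_S\hat\pi(S)\Gamma_{u,z_u}(S).$$
It follows that
$$\sum_{a<u}v_{au}(y_{au}-z_{au})=\sigma\sum_S\pi(S)\Gamma_{u,z_u}(S)\le\sigma n^{-1/4+o(1)}.$$
Sum over $u$ and $i$, and take expectations. By (5) and $B=n^{o(1)}$, this gives the stated inequality.

Finally, $z$ is determined by the $B$ lists and the integers $\kappa_u\le Cn$. These data have at most $\exp(n^{3/2+o(1)})$ possible values. ∎

### 3.3 Fluctuations with Hindsight

The point $z$ depends on the whole graph, so coefficients built from it are not predictable. Its short description limits the resulting bias.

**Lemma 3.2 (Fluctuation bound).** *Let $z$ be a function of $G$ taking at most $e^D$ values. Let $\rho_f$ be vectors determined by $z$ and $(G_e)_{e<f}$. Then $\sum_f(G_f-q_f)\rho_f=M+R$, where*
$$\mathbb E\|M\|_2^2\le\mathbb E\sum_f\|\rho_f\|_2^2,\qquad \mathbb E\|R\|_1\le\Bigl(D\,\mathbb E\sum_f\|\rho_f\|_1^2\Bigr)^{1/2}.$$

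*Proof.* Put $q'_f=\mathbb E[G_f\mid z,(G_e)_{e<f}]$, and take
$$M=\sum_f(G_f-q'_f)\rho_f,\qquad R=\sum_f(q'_f-q_f)\rho_f.$$
The summands of $M$ are martingale differences when $z$ is revealed first, which gives the first bound. Pinsker's inequality and the chain rule for mutual information give
$$\mathbb E\sum_f(q'_f-q_f)^2\le\mathbb E\sum_f\mathrm{KL}(q'_f\Vert q_f)=I(G;z)\le D.$$
The second bound follows by Cauchy–Schwarz. ∎

### 3.4 The General Bound

**Proposition 3.3.** *The point $z$ from Lemma 3.1 satisfies $\mathbb EF(z)\le2e^{-t}$.*

*Proof.* *One pair.* Exposing a pair $f\subset K$ changes the discounted weight of $K$ by
$$-y_fU_f(K)-\zeta_f(K)+(G_f-q_f)\xi_f(K).\tag{7}$$
If $K$ dies at $f$, then $\zeta_f=(1-y_f)U_f$ and $\xi_f=0$. If $K$ has not died by $f$, then $\zeta_f=0$ and $\xi_f=(1-y_f)U_f/q_f$. Both vanish after death. In particular, $\xi_f$ is predictable and $0\le\xi_f\le CV_f$.

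At a death, either $y_f=1$ or the accumulated sum of the $y_e$ exceeds $t$. Thus $\zeta_f\le e^{-t}V_f$, and (5) gives
$$\mathbb E\sum_{K,f}\zeta_f(K)\le e^{-t}.\tag{8}$$

*One stage.* For pairs $f<e$ in stage $i$, put
$$\rho_f=\sum_{K\supset f}\xi_f(K)\theta_i(K),\qquad \rho_{e,f}=\sum_{K\supset e\cup f}\xi_f(K)\theta_i(K).$$
Define $\rho_f$ in this way for every $f$ in the stage, and set $\rho_{e,f}=0$ for all other $e,f$. These coefficients are nonnegative and satisfy
$$\rho_f\le CL_f,\qquad \rho_{e,f}\le CL_{e,f},\qquad \sum_e\rho_{e,f}\le CmL_f.\tag{9}$$
Let $Y_e=\sum_f(G_f-q_f)\rho_{e,f}$. Dropping the first two terms of (7) shows that, for $e$ in stage $i$,
$$\sum_{K\supset e}U_e(K)\theta_i(K)\le v_e+Y_e.\tag{10}$$

Now put $\Psi_i=\sum_KU^i(K)\varphi_i(K)$, so that $\Psi_0=F(z)$ and $\Psi_B=0$. The definitions of $\theta_i$ and $\psi$ give
$$\Psi_i\ge\sum_KU^i(K)\theta_i(K),\qquad \Psi_{i-1}=\sum_KU^{i-1}(K)\theta_i(K)-\sum_{e\text{ in stage }i}z_ev_e.$$
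Subtract, expand $U^i-U^{i-1}$ by (7), and use (10). Summing over the stages yields
$$F(z)\le\langle v,y-z\rangle+\sum_{K,f}\zeta_f(K)+\langle y,Y\rangle-\sum_f(G_f-q_f)\rho_f.\tag{11}$$

*Expectations.* Lemma 3.1 and (8) bound the first two terms. Lemma 2.2 gives
$$\mathbb E\sum_fL_f^2\le n^{-2+o(1)},\qquad \mathbb E\sum_{f<e}L_{e,f}^2\le\frac{n^{-1+o(1)}+Ce^{-\varepsilon\lambda}}s.$$
We use Lemma 3.2 with $D=n^{3/2+o(1)}$, together with (9). The last term of (11) then has expected absolute value at most $n^{-1/4+o(1)}$.

Applied to the vectors $(\rho_{e,f})_e$, the same lemma gives $Y=M+R$ with
$$\mathbb E\|M\|_2^2\le\frac{n^{-1+o(1)}+Ce^{-\varepsilon\lambda}}s,\qquad \mathbb E\|R\|_1\le n^{-1/4+o(1)}.$$
We have $\|y\|_\infty\le1$, while (4) and (6) give $\mathbb E\|y\|_2^2\le Cs\lambda^2$. Hence
$$\mathbb E\langle y,Y\rangle\le C\lambda e^{-\varepsilon\lambda/2}+n^{-1/4+o(1)}.$$
All these errors are $o(e^{-t})$, since $t\le\varepsilon\lambda/4$ and $t\le(1/5+o(1))\ln n$. ∎

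## 4 Beyond the Poisson Range

We now show that a cheap strategy cannot have such a small oblivious value.

**Lemma 4.1 (Oblivious bound).** *If $\sum_u\kappa_u\le(1-\varepsilon)^5s\lambda^2/2$, then every $z\in Z$ satisfies*
$$F(z)\ge\frac\varepsilon{20}\,e^{-(1-\varepsilon/4)t}.$$

*Proof.* By the definition of $Z$, we can write $z=x+x'$ with $x,x'\ge0$ and
$$\|x\|_2\le(1-\varepsilon)\frac{t\sqrt N}m,\qquad \|x'\|_1\le Cs\lambda^2.$$
Considering $\lambda\le k$ and $k<\lambda=o(k^{3/2})$ separately, we see that
$$\lambda^2/k^2\le\lambda^{4/3}/k=o(t).\tag{12}$$
Put $\chi=t^2/k+\lambda^2/k^2$. Then $\chi\le2\delta t\le2\delta^2k$.

Let $K^+$ be a uniform set of size $k+\ell$, where $0\le\ell\le\varepsilon k/10$. It contains each pair with probability at most $(1+\varepsilon/4)m/N$. Consider
$$\Sigma_1=\sum_{u\in K^+}z(K^+,u),\qquad \Sigma_2=\sum_{u\in K^+}\min\{1,z(K^+,u)^2\}.$$
By Cauchy–Schwarz and (12), the mean of $\Sigma_1$ is at most
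$$(1+\varepsilon/4)(1-\varepsilon)t+C\lambda^2/k^2\le(1-2\varepsilon/3)t.$$
For $r,r'\ge0$ we have $\min\{1,(r+r')^2\}\le2r^2+2r'$. Thus $\Sigma_2\le\sum_{e\subset K^+}(4kx_e^2+2x'_e)$, whose mean is at most $C\chi$.

Markov's inequality gives $\Sigma_1\le(1-\varepsilon/2)t$ with probability at least $\varepsilon/6$. It also gives $\Sigma_2\le C_1\chi$ with probability at least $1-\varepsilon/12$, where $C_1$ does not depend on $\ell$. Moreover, $K^+$ is scattered with probability $1-O(1/k)$. All three events therefore hold with probability at least $\varepsilon/20$.

Choose $\ell=\lfloor4C_1\chi\rfloor$, which is permitted when $\delta$ is small. On these events, at most $\ell$ vertices have $z(K^+,u)>1/2$. Delete $\ell$ vertices that include them. Since $\psi(r)\ge e^{-r-r^2}$ on $[0,1/2]$, the remaining scattered set $K$ satisfies
$$\varphi_0(K)\ge e^{-(1-\varepsilon/2)t-C_1\chi}.$$
A uniform $k$-subset of $K^+$ is a uniform $k$-subset of $[n]$. Consequently,
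$$F(z)\ge\frac\varepsilon{20}\binom{k+\ell}{\ell}^{-1}e^{-(1-\varepsilon/2)t-C_1\chi}.$$
For $\ell\ge1$, (12) gives
$$\ln\binom{k+\ell}\ell\le\ell\ln\frac{2ek}\ell\le6k^{1/3}\ell^{2/3}\le C\Bigl(\frac{t^{4/3}}{k^{1/3}}+\frac{\lambda^{4/3}}k\Bigr)\le C\delta^{1/3}t+o(t).$$
Taking $\delta$ small completes the proof. ∎

**Proposition 4.2.** *If $\lambda\to\infty$, then $h\ge(1-o(1))s\lambda^2/2$.*

*Proof.* Suppose (6) holds for infinitely many $n$. Then
$$\mathbb E\sum_u\kappa_u\le h+n\le(1-\varepsilon)^6s\lambda^2/2.$$
By Markov's inequality, the hypothesis of Lemma 4.1 holds with probability at least $\varepsilon$. Since $F\ge0$, Proposition 3.3 gives
$$\frac{\varepsilon^2}{20}e^{-(1-\varepsilon/4)t}\le2e^{-t}.$$
This is impossible as $t\to\infty$. The proposition follows because $\varepsilon$ was arbitrary. ∎

## 5 The Critical Window

When $\lambda$ is bounded away from zero and infinity, both terms of (1) matter. We recover the first from the pairs in $E'$ and the second from the remaining pairs. Let $G'$ be the graph induced on $[n']$, and put $\tilde X=\mathbb E_p[X\mid G']$.

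**Proposition 5.1.** *If $\lambda=\Theta(1)$, then $h\ge(1-o(1))s(\lambda+\lambda^2/2)$.*

*Proof.* Here $\mu=\Theta(s)$, and $h=O(s)$ by (2).

*The last vertices.* Put $h_1=\mathbb E\sum_{e\in E'}c_e$. The chain rule and Janson's inequality give
$$h=h_1+\mathbb E\bigl[-\ln\mathbb P(X=0\mid G')\bigr]\ge h_1+\mathbb E\tilde X-\mathbb E\tilde\Delta.\tag{13}$$
Here $\tilde\Delta$ sums $\mathbb P(K,K'\text{ are cliques}\mid G')$ over distinct sets sharing a pair outside $E'$. It is increasing in $G'$, while the event $X=0$ is decreasing. Harris's inequality and Lemma 2.1 yield
$$\mathbb E\tilde\Delta\le\mathbb E_p\tilde\Delta\le\mu^2\Bigl(O(k^{-1/2})g_2+\sum_{3\le j<k}g_j\Bigr)=o(s).$$

*The first vertices.* Use the weights $V$ with a constant cap $A$, and stop after $E'$. The initial weight of the sets containing a given pair is $m/N$. Deaths only decrease weights, so
$$L_e\le\frac mN+Y_e,\qquad Y_e=\sum_{f<e}(G_f-q_f)\rho_{e,f},$$
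for predictable coefficients $0\le\rho_{e,f}\le CL_{e,f}$. Orthogonality and the last assertion of Lemma 2.2 give $\mathbb E\sum_{e\in E'}Y_e^2=o(1/s)$.

Let $\bar V(K)$ be the weight frozen at death or at the end of $E'$. Then $\mathbb Q(G,K)=\nu(G)\bar V(K)$ is a probability distribution. Given predictable $r_e\ge0$ for $e\in E'$, let $r[K]$ be their sum over the pairs of $K$ in $E'$, up to and including its death. The martingale property gives
$$\mathbb E_{\mathbb Q}\,r[K]=\mathbb E\sum_{e\in E'}L_er_e\le\frac mN\mathbb E\|r\|_1+o(s^{-1/2})\bigl(\mathbb E\|r\|_2^2\bigr)^{1/2}.$$
Take $r=\beta$ and use (4). This shows that death at a heavy pair has $\mathbb Q$-probability $o(1)$. Taking $r=w$ and using Cauchy–Schwarz gives
$$\mathbb E_{\mathbb Q}\,w[K]\le\tau+o(1),\qquad \tau:=\sqrt{2(1+\varepsilon)h_1/s}.$$

A set that has not died contributes exactly $\mu\bar V(K)e^{-w[K]}$ to $\tilde X$. A set that dies by exceeding the cap has $e^{-w[K]}\le e^{-A}$. Jensen's inequality therefore gives
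$$\mathbb E\tilde X\ge\mu\bigl(e^{-\tau}-e^{-A}-o(1)\bigr).$$
Substituting into (13), we obtain
$$h\ge\frac{s\tau^2/2+\mu e^{-\tau}}{1+\varepsilon}-\mu e^{-A}-o(s).$$
The numerator is at least the minimum in (1). After $n\to\infty$, let $A\to\infty$ and $\varepsilon\to0$. ∎

*Proof of Theorem 1.* By passing to subsequences, we may assume that $\lambda$ converges in $[0,\infty]$. If the limit is zero, then $\mu\sim s\lambda=o(s)$. Lemma 2.1 gives $\Delta=\mu^2\sum_{2\le j<k}g_j=o(\mu)$, so Janson's inequality and (2) give $h\sim\mu$. In the other cases, combine Proposition 4.2 or 5.1 with Proposition A.1.

For the last sentence of the theorem, note that $\mu_j/\mu_{j+1}=n^{1+o(1)}$ when $j\sim2\log_bn$. Hence $\lambda\le\ln(1+\mu/s)=O((|k-k_0|+1)\ln n)$. ∎

## 6 Applications: The Shape of the Tail

*Proof of Corollary 2.* Put $d=k_0-k$. The ratio estimate just used gives $(1-o(1))(d-1)\le\gamma\le(1+o(1))d$. Thus $\lambda\sim(\gamma-2)\ln n$. Substitute this, $s\sim2pn^2/((1-p)k^4)$, and $k\sim2\ln n/\ln b$ into Theorem 1. ∎

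*Proof of Corollary 3.* There is $c_0>0$ such that, for large $n$, the formula of Corollary 2 is accurate within a factor two whenever $4\le d\le c_0\sqrt{\ln n}$. Otherwise we could extract a sequence contradicting that corollary. Since $\gamma-2=\Theta(d)$, the claim holds in this range.

For larger $d$, monotonicity in $k$ gives $h=\Omega(n^2/\ln n)$. Conversely, a graph has no $k$-clique if all parts of a fixed balanced $(k-1)$-partition are independent. This gives $h=O(n^2/k)$. ∎

*Proof of Corollary 4.* Write $|G|$ for the number of edges. For $a=\pm1/2$, apply Theorem 1 at density $p'=pe^{a\lambda/m}$. Its parameter is $\lambda'\sim(1+a)\lambda$, so its exponent is $h'\sim(1+a)^2s\lambda^2/2$.

Let $\vartheta=\ln\frac{p'(1-p)}{p(1-p')}\sim\frac{a\lambda}{(1-p)m}$. A change of measure gives
$$\ln\mathbb Ee^{\vartheta(|G|-pN)}=h-h'+\ln\mathbb E_pe^{\vartheta(|G|-pN)}=\bigl(1-(1+a)^2+a^2+o(1)\bigr)\frac{s\lambda^2}2.$$
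Since $\vartheta pN\lambda/m\sim as\lambda^2$, it follows that
$$\ln\mathbb E\exp\bigl(\vartheta(|G|-pN+pN\lambda/m)\bigr)=o(s\lambda^2).$$
Markov's inequality for the two signs of $a$ proves the claim. ∎

## 7 Conclusion

Near the usual clique number, a uniform decrease in density, together with Poisson fluctuations, is asymptotically the cheapest way to avoid all cliques. Two related questions remain.

**Extreme densities.** Our constants require $p$ to stay away from $0$ and $1$. Does (1) remain correct for independent sets in the sparse random graphs considered in [KSVW]?

**Full hindsight.** Our adversary sees only the past and pays in entropy. How many edges must be deleted from a typical graph, after all of it has been seen, to destroy every clique of size $k_0-4$? Random deletion suggests the order $n^2/\ln n$, but our argument does not give a matching lower bound.

## Appendix A: Lower Bounds on the Probability

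We justify the standard density shift described in the introduction.

**Proposition A.1.** *If $\lambda\to\infty$ or $\lambda=\Theta(1)$, then $h\le(1+o(1))s(\lambda+\lambda^2/2)$.*

*Proof.* Put $q=pe^{-\lambda/m}$. Since $\lambda=o(m)$, (3) gives $N\,\mathrm{KL}(q\Vert p)\sim s\lambda^2/2$.

*Large $\lambda$.* Go through the pairs in order. Include each with probability $q$, unless it would complete a $k$-clique, in which case call it blocked and omit it. The expected number of blocked pairs is at most
$$\binom nkq^{m-1}=\mu e^{-\lambda}/q=O(s\lambda).$$
By the chain rule, the resulting law has relative entropy at most $N\,\mathrm{KL}(q\Vert p)+O(s\lambda)$ with respect to $G(n,p)$. Every law supported on $\{X=0\}$ has relative entropy at least $h$, which proves the claim.

*Bounded $\lambda$.* Given $G'$, a set not contained in $[n']$ is a clique with probability at most $p^{k-1}=o(1)$. Apply Harris's inequality first conditionally on $G'$ and then to $G'$ itself. We get
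$$\mathbb P(X=0)\ge\mathbb P(G'\text{ has no }k\text{-clique})\cdot\mathbb E_pe^{-(1+o(1))\tilde X}.$$
By Harris's inequality again, the first factor is at least $\exp(-2\mu e^{-\sqrt k})=e^{-o(s)}$.

If $G'$ is instead drawn from $G(n',q)$, the mean of $\tilde X$ is
$$\sum_Kp^m\exp\Bigl(-\frac\lambda m\binom{|K\cap[n']|}2\Bigr)\sim\mu e^{-\lambda}=s\lambda.$$
Here we used that all but a vanishing fraction of the sets have $(1-o(1))k$ vertices in $[n']$. Changing measure to $G(n',q)$ and applying Jensen's inequality, we bound the second factor below by $\exp(-N\,\mathrm{KL}(q\Vert p)-(1+o(1))s\lambda)$. ∎

## AI Disclosure

This paper was written by an AI system. Its proofs have not been independently refereed.
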